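# The zeros in a higher Landau level determine the Gaussian entire function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be the Gaussian entire function and $f_n=(\partial_z-\bar z)^nf/\sqrt{n!}$. The zeros of $f_n$ are those of the spectrogram of white noise with the $n$th Hermite window. We prove that for every $n\ge1$ they determine $f$ up to a phase, and that the zeros in any sector of opening $37^\circ$ already suffice. In particular these stationary point processes are maximally rigid, which is false for $n=0$. We also find the sharp threshold for recovery: an invariantly selected subset of the zeros determines $f$ if its density exceeds the Nyquist density, and does not if its density is smaller. Thus the saddle points of the Gaussian spectrogram determine the noise, while its local maxima do not.

## 1. Introduction

Let $f(z)=\sum_k\zeta_kz^k/\sqrt{k!}$, with independent standard complex Gaussian $\zeta_k$. Fix a monic polynomial $P$ of degree $n\ge1$ and put
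$$Lg=P(\partial_z-\bar z)g=\sum_{j=0}^n\frac{P^{(j)}(-\bar z)}{j!}\,g^{(j)}(z),\qquad \Lambda=\{z:Lf(z)=0\}.$$
For $P(t)=t^n$, the set $\Lambda$ is the zero set $\mathcal Z_{f_n}$ studied by Abreu and Shirai [AS]. In general, after the change of variable $z\mapsto\bar z/\sqrt\pi$, it is the zero set of the short-time Fourier transform of white noise whose window is a Gaussian times a polynomial of degree $n$ [AS, §8].

Densities are counted per area $\pi$, so the Nyquist density is $1$. Haimi, Koliander and Romero [HKR] proved that $\Lambda$ is stationary, that its zeros are almost surely nondegenerate, and that its density $\rho$ is finite and exceeds $1$. The zeros with positive and negative Jacobian have densities $(\rho\pm1)/2$. For $\mathcal Z_{f_n}$,
$$\rho=\rho_n=n+\tfrac12+\tfrac1{4n+2}.$$

We ask two questions. Do the zeros determine the function? And is the process *maximally rigid*, meaning that for every bounded set the zeros outside determine the zeros inside?

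### Previous results

For $n=0$, Ghosh and Peres [GP] answered both questions. The zeros of $f$ determine $f$ up to a phase. The zeros outside a disc determine the number and the sum of those inside, and nothing more.

For $n\ge1$ there is no Hadamard factorization. The variance method of [GP] is also unavailable: Feldheim, Haimi, Koliander and Romero [FHKR] showed that the number variance of $\mathcal Z_{f_1}$ grows like the area. The known results concern intensities, fluctuations and pair correlations [HKR, FHKR, AS, BMPN]. I know of no earlier answer to either question for any $n\ge1$. The sampling theorems for these windows in [GrL, FP, Lem] concern lattices.

Higher and maximal rigidity are known for some non-stationary Gaussian zero sets [GK, KN]. Stationary maximally rigid processes have been obtained from spectral gaps [GL, LR2], from long-range structure [KL, LR1], and by coding constructions [B1, B2]. Here the process is the zero set of a Gaussian field whose correlations decay at a Gaussian rate.

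### Results

Let $\mathcal T$ be the space of entire $g$ such that $|g(z)|\le C(1+|z|)^Ce^{|z|^2/2}$ for some $C$. These are the Bargmann transforms of tempered distributions, and $f\in\mathcal T$ almost surely. For $X\subset\mathbb C$ let
$$V(X)=\{g\in\mathcal T: Lg=0\text{ on }X\}.$$
Define the shifts $T_vg(z)=e^{-\bar vz-|v|^2/2}g(z+v)$.

Attach independent uniform marks $U_\lambda\in[0,1]$ to the zeros. An *invariant selection* is a set
$$\Gamma=\{\lambda\in\Lambda:U_\lambda<p(T_\lambda f)\},$$
where $p$ is any Borel map from entire functions to $[0,1]$ with $p(e^{i\theta}g)=p(g)$. Examples are $\Lambda$ itself, its independent thinnings, and the zeros with positive Jacobian.

A set is *thin* if it has $o(R^2)$ points in the disc $D(0,R)$. A random set *determines $f$ up to phase* if $f^\circ=f\,|f(0)|/f(0)$ is almost surely a measurable function of it.

**Theorem 1.** Let $\Gamma$ be an invariant selection of density $\gamma$.

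**(a)** If $\gamma>1$, then almost surely $V(X)=\mathbb Cf$ simultaneously for all of the following sets:

1. $X=\Gamma\setminus Z$, where $Z$ is thin;
2. $X=\Gamma\cap S$, where $S$ is a sector of opening greater than $\arcsin(1/\gamma)$, with any vertex and direction.

For each such sector, $\Gamma\cap S$ determines $f$ up to phase.

**(b)** If $\gamma<1$, then $\Gamma$ does not determine $f$ up to phase.

**Corollary 2.**

1. For every $n\ge1$, the process $\mathcal Z_{f_n}$ is maximally rigid. Its points in any sector of opening greater than $\arcsin(1/\rho_n)$ determine $f$ up to phase, and hence every $\mathcal Z_{f_m}$, $m\ge0$. Here $\arcsin(1/\rho_n)\le\arcsin(3/5)<37^\circ$.
2. The saddle points of $|f(z)|^2e^{-|z|^2}$ determine $f$ up to phase and are maximally rigid. The local maxima do not determine $f$ up to phase.
3. For a dense $G_\delta$ set of Schwartz windows, the zeros of the white noise spectrogram in any half-plane determine the noise up to phase. In particular they are maximally rigid.

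By the Cameron–Martin theorem, these recovery statements persist when a fixed $L^2$ signal is added to the noise. One then recovers the noisy signal up to phase. I do not treat $\gamma=1$, and I do not claim that the angle is optimal.

### Method

Adding a polynomial to $f$ moves the distant zeros by extremely small amounts. So every function that vanishes at the perturbed zeros nearly vanishes at the original ones. Section 3 shows that such functions form a finite-dimensional space modulo polynomials. Section 4 shows that, for a generic polynomial of high degree, this leaves room for only one solution. Section 5 deduces (a), and Section 6 proves (b) by a resampling argument.

The Wronskian multiplicity principle in Lemma 3 is due to Faulhuber and Petersen [FP] for $n=1$ and to Lemvig [Lem] in general. The dimension count in Section 3 is in the spirit of Colding–Minicozzi and Kleiner. Section 4 is modelled on the general position lemma of algebraic geometry. For the classical function theory we use, see [Lev].

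## 2. Preliminaries

The space $\mathcal T$ is stable under differentiation and under the shifts. Moreover
$$LT_vg(z)=e^{-\bar vz-|v|^2/2}(Lg)(z+v).$$
The operator $L$ is injective on entire functions, because the coefficient of $\bar z^n$ in $Lg$ is $\pm g$.

Let $\mathcal P_d$ denote the polynomials of degree at most $d$. By Hermite interpolation, if $z_1,\dots,z_m$ are distinct and $d\ge(n+1)m$, then
$$u\mapsto(Lu(z_1),\dots,Lu(z_m))\quad\text{maps }\mathcal P_d\text{ onto }\mathbb C^m.\tag{1}$$

A deterministic set $\Gamma$ *has density $\gamma$* if $R^{-2}\sum_{\lambda\in\Gamma}\delta_{\lambda/R}\to\gamma\,dA/\pi$ vaguely. In that case, uniformly for $|z_0|,t\le4R$,
$$\#(\Gamma\cap D(z_0,t))=\gamma t^2+o(R^2).\tag{2}$$

The shifts preserve the law of $f$, and $f$ and $T_vf$ become independent as $v\to\infty$. Thus they define a mixing action on $f$ modulo phase, which stays mixing after independent marking. Let $\mathsf P$ be the Palm measure of $(T_\lambda f,U_\lambda)$, normalized to have mass $\rho$. For every bounded, Borel, phase-invariant $\psi$, the ergodic theorem gives
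$$R^{-2}\sum_{\lambda\in\Lambda}\psi(T_\lambda f,U_\lambda)\,\delta_{\lambda/R}\to\Big(\int\psi\,d\mathsf P\Big)\frac{dA}\pi\quad\text{a.s.}\tag{3}$$
In particular, an invariant selection almost surely has its density in the deterministic sense.

Events below of the form "there exists $g\in\mathcal T$ such that …" are projections of Borel sets, hence universally measurable.

## 3. Approximate solutions are finite-dimensional modulo polynomials

Write $W=\det(g_l^{(i)})_{0\le i<k,\,1\le l\le k}$ for the Wronskian of $g_1,\dots,g_k$.

**Lemma 3.** For $0\le j<k-n$,
$$|W^{(j)}(\lambda)|\le C_k\max_l|Lg_l(\lambda)|\cdot\Big(\max_{l,\ i\le2k}|g_l^{(i)}(\lambda)|\Big)^{k-1}.$$

*Proof.* The derivative $W^{(j)}$ is a sum of determinants whose rows are the derivatives of orders $i_0<\dots<i_{k-1}$, with $\sum_t(i_t-t)=j$. The numbers $i_t-t$ are nonnegative and nondecreasing, so $j<k-n$ forces $i_t=t$ for $t\le n$. Row operations then replace the row of order $n$ by $(Lg_l(\lambda))_l$. ∎

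**Lemma 4.** Let $g_1,\dots,g_k$ be holomorphic and bounded by $1$ in the unit disc. Let $\sigma$ be the minimum of $\max_{|z|\le1/2}|\sum a_lg_l|$ over unit vectors $a\in\mathbb C^k$. Then $\max_{|z|\le1/2}|W|\ge c\sigma^A$, where $c,A>0$ depend only on $k$.

*Proof.* We use induction, the case $k=1$ being trivial. We may assume $\sigma>0$. Let $W_0$ be the Wronskian of $g_1,\dots,g_{k-1}$. All the derivatives involved are bounded on $|z|\le0.9$. By the induction hypothesis and Cartan's minimum modulus estimate, $|W_0|\ge c\sigma^{A'}$ on some circle $|z|=t\in[1/2,3/4]$.

Near this circle define holomorphic functions $a_l$ by
$$\sum_{l<k}a_lg_l^{(i)}=g_k^{(i)},\qquad 0\le i\le k-2.$$
Differentiation shows that $\sum_la_l'g_l^{(i)}$ equals $0$ for $i<k-2$ and $W/W_0$ for $i=k-2$. By Cramer's rule, $|a_l'|\le C|W|/|W_0|^2$. Integrating along the circle gives
$$\sigma\le\max_{|z|=t}\Big|g_k(z)-\sum_{l<k}a_l(t)g_l(z)\Big|\le C\sigma^{-2A'}\max_{|z|=t}|W|.$$
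The three circles theorem, with radii $1/2$, $t$ and $0.9$, finishes the proof. ∎

**Proposition 5.** Let $\Gamma$ be a uniformly separated set of density $\gamma>1$. Let $V^+$ be the space of $g\in\mathcal T$ such that $Lg$ grows at most polynomially on $\Gamma$ outside a thin set. Then $V^+/\mathbb C[z]$ is finite-dimensional.

*Proof.* Let $E\subset V^+$ be finite-dimensional with $E\cap\mathbb C[z]=0$, and give it a Hilbert norm. After deleting a thin set from $\Gamma$, there is $m\ge1$ such that, for large $R$,
$$|Lg(\lambda)|\le R^m\quad\text{for all unit }g\in E\text{ and }\lambda\in\Gamma\cap D(0,4R).\tag{4}$$
We bound $\dim E$ in terms of $P$, $\gamma$ and the separation constant. Only $m$, factors $R^{O(1)}$, terms $o(R^2)$ and the meaning of "large $R$" will depend on $E$. Put $\ell_g(R)=\log\max_{|z|=R}|g|$.

**Step 1: small growth improves itself.** We show that there is $\varepsilon\in(0,1/2)$ such that, for large $R$ and unit $g\in E$,
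$$\ell_g(2R)\le4\varepsilon R^2\quad\Longrightarrow\quad\ell_g(R)\le\max\{\tfrac18\ell_g(2R),\,2m\log R\}.\tag{5}$$

Suppose that the hypothesis holds and $\ell=\ell_g(R)$ exceeds this maximum. Choose $z_0$ with $|z_0|=R$ and $|g(z_0)|=e^\ell$. Let $r=\delta R$, with $\delta\le1/4$ to be fixed. By the three circles theorem, $|g|\le e^{\ell+B}$ on $D(z_0,4r)$, where $B=41\delta\ell$. By Jensen's formula, $g$ has $N\le4B$ zeros $a_i$ in $D(z_0,3r)$. In that disc write
$$g(z)=g(z_0)\,e^{h(z)}\prod_{i=1}^N\frac{z-a_i}r.$$
The maximum principle on $D(z_0,4r)$ gives $\operatorname{Re}h\le B$. Also $\operatorname{Re}h(z_0)\ge-N\log3$. Harnack's inequality therefore gives, on $D(z_0,r)$,
$$\operatorname{Re}h\ge-CB,\qquad|h^{(j)}|\le CB/r^j\quad(1\le j\le n).$$

By (2), $D(z_0,r)$ contains at least $r^2/2$ points of $\Gamma$. At most $CN\le C\delta\varepsilon R^2$ of them lie within distance $1$ of some $a_i$. If $\varepsilon/\delta$ is small, at least $r^2/4$ points remain. By separation, the sum of $\Sigma(\lambda)=\sum_ir/|\lambda-a_i|$ over the remaining points is at most $CNr^2$. Hence one of them has $\Sigma(\lambda)\le CB$.

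At this point, since $\log x\ge-1/x$,
$$\log|g(\lambda)|\ge\ell-CB\ge\ell/2,$$
provided $\delta$ is fixed small enough. Logarithmic differentiation gives
$$|g^{(j)}(\lambda)/g(\lambda)|\le C\big((1+B)/r\big)^j\le C(\varepsilon R)^j\qquad(1\le j\le n).$$
For small $\varepsilon$, the term $P(-\bar\lambda)g(\lambda)$ therefore dominates $Lg(\lambda)$. So $|Lg(\lambda)|\ge|g(\lambda)|\ge e^{\ell/2}>R^m$, contradicting (4).

**Step 2: lowering the growth at bounded cost in dimension.** Fix $\tau_0\in(1/2,\gamma/2)$. Fix $k$ so that $q=k-n$ satisfies $q\gamma>2k\tau_0$. Consider the statement:

> $\mathrm S(\tau,K)$: for every large $R$ there is a subspace $E_R\subset E$ of codimension at most $K$ whose unit vectors satisfy $|g(z)|\le e^{\tau|z|^2}$ for $R\le|z|\le2R$.

Clearly $\mathrm S(\tau_0,0)$ holds. We find $c_0,K_0>0$ such that
$$\mathrm S(\tau,K)\ \Longrightarrow\ \mathrm S(\tau-c_0,\,3K+K_0)\qquad(\varepsilon\le\tau\le\tau_0).\tag{6}$$
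Let $E'=E_{R/2}\cap E_R\cap E_{2R}$. Take any orthonormal $g_1,\dots,g_k\in E'$, with Wronskian $W$. We first claim that
$$|W(z)|\le e^{k\tau|z|^2-c_1R^2}\qquad(0.8R\le|z|\le3R).\tag{7}$$

Fix $z_0$ in this annulus, and let $r=\delta_1R$ with $\delta_1\le0.1$. Put
$$\phi(z)=e^{-\tau|z_0|^2-2\tau\bar z_0(z-z_0)},\qquad w=\phi^kW,$$
so that $|\phi(z)|e^{\tau|z|^2}=e^{\tau|z-z_0|^2}$. Cauchy's estimates on discs of radius $1/R$ give $|w|\le R^{O(1)}e^{k\tau r^2}$ on $D(z_0,r)$. At the points of $X=\Gamma\cap D(z_0,r)$, Lemma 3 and (4) give the better bound
$$|w^{(j)}(\lambda)|\le R^{O(1)}e^{k\tau r^2-\varepsilon R^2/4}\qquad(j<q).$$

Let $I_\lambda$, $\lambda\in X$, be the Lagrange basis polynomials of $X$, and let $M=\#X-1$. The $j$th nearest neighbour of $\lambda$ is at distance at least $c\sqrt j$. Hence on $D(z_0,r)$,
$$|I_\lambda|\le(Cr)^M/\sqrt{M!}\le e^{C'r^2}.$$
Put $H=\sum_\lambda I_\lambda^q\,t_\lambda$, where $t_\lambda$ is the Taylor polynomial of degree $q-1$ of $wI_\lambda^{-q}$ at $\lambda$. By separation, the derivatives of $I_\lambda^{-q}$ at $\lambda$ of order less than $q$ are $R^{O(1)}$. So $|H|\le e^{-\varepsilon R^2/8}$ on the disc, if $\delta_1$ is fixed small enough.

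The function $w-H$ vanishes to order at least $q$ on $X$. Jensen's formula and (2) yield
$$|(w-H)(z_0)|\le\exp\big(k\tau r^2-q\gamma r^2/2+o(R^2)\big).$$
By the choice of $k$, this proves (7).

Now let $R\le|z_0|\le2R$ and $r'=\delta_2R$, with $\delta_2\le0.1$. The functions $\zeta\mapsto e^{-\tau r'^2}(\phi g_l)(z_0+r'\zeta)$ are bounded by $1$ in the unit disc. By (7), their Wronskian is at most $R^{O(1)}e^{-c_1R^2}$. Fix $\delta_2$ with $\tau_0\delta_2^2<c_1/(2A)$, where $A$ comes from Lemma 4. That lemma gives a unit vector $g$ in the span of the $g_l$ such that
$$|g(z)|\le e^{\tau|z|^2-c_2R^2}\quad\text{on }D(z_0,r'/2).$$

Thus every $k$-dimensional subspace of $E'$ contains such a vector. It follows that the Hermitian form $\int_{D(z_0,r'/2)}|g|^2e^{-2\tau|z|^2}dA$ on $E'$ has fewer than $k$ eigenvalues above $R^2e^{-2c_2R^2}$. By the mean value inequality, unit vectors in the span of the other eigenvectors satisfy
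$$|g(z)|\le CRe^{\tau|z|^2-c_2R^2}\quad\text{on }D(z_0,r'/4).$$
Cover the annulus $R\le|z|\le2R$ by $O(\delta_2^{-2})$ such discs and intersect the corresponding subspaces. This proves (6) with $c_0=c_2/8$.

**Step 3: conclusion.** Iterating (6) gives $\mathrm S(\varepsilon,K)$ with $K$ independent of $E$. Suppose $\dim E>K$. For every large $j$ there is then a unit vector $g_j\in E$ with $\ell_{g_j}(2^j)\le\varepsilon4^j$. Downward induction using (5) gives
$$\ell_{g_j}(2^i)\le\max\{\varepsilon8^i2^{-j},\,2mi\}\qquad(i_0\le i\le j),$$
with $i_0$ independent of $j$. A limit point $g$ of $(g_j)$ is a unit vector with $\ell_g(2^i)\le2mi$ for all $i\ge i_0$. So $g$ is a polynomial, a contradiction. ∎

## 4. Generic polynomial perturbations

For a polynomial $u$, regard $Lu$ as a polynomial in $(z,w)$, where $w$ stands for $\bar z$. Put $Q^*(z,w)=\overline{Q(\bar w,\bar z)}$. If $\deg u=d$, then $\deg_zLu=d$, $\deg_wLu=n$ and $\deg_w(Lu)^*=d$.

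**Lemma 6.** Let $\mathcal R\subset\mathbb C(z,w)$ be a finite-dimensional complex vector space. For all large $d$ and almost every $u\in\mathcal P_d$, the following holds. If
$$A+Lv=a\,Lu+b\,(Lu)^*,\qquad A,a,b\in\mathcal R,\quad v\in\mathbb C[z],$$
then $b=0$ and $a$ is constant. If moreover $v=0$, then $a=0$.

*Proof.* We may assume $1\in\mathcal R$. The degrees in $z$ and $w$ of nonzero elements of $\mathcal R$ are bounded above and below. For large $d$, comparing degrees in $w$ gives $b=0$. If $v=0$, comparing degrees in $z$ gives $a=0$.

For general $v$, divide by $P(-w)$ and expand in $x=-1/w$. For some constant $\beta$,
$$\frac L{P(-w)}=1+nx\,\partial+x^2\Big(\tbinom n2\partial^2+\beta\partial\Big)+O(x^3).$$
Write $a=\sum a_ix^i$ and $A/P(-w)=\sum A_ix^i$. The coefficients with $i\le2$, and their first two derivatives, lie in a finite-dimensional space $\mathcal R_1\subset\mathbb C(z)$ determined by $\mathcal R$ and $P$.

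For large $d$, almost every $u\in\mathcal P_d$ has the property
$$r_0u'+r_1u+r_2=0,\ \ r_i\in\mathcal R_1\quad\Longrightarrow\quad r_0=r_1=r_2=0.\tag{8}$$
Indeed, after clearing denominators it suffices to treat $r_i\in\mathcal P_D$ for a fixed $D$. The condition is Zariski open in $u$, and $u=z^{D+2}+z^{2D+4}$ satisfies it.

If $a$ had a lowest nonzero term with $i<0$, we would get $A_i=a_iu$, contrary to (8). The terms of orders $0$, $1$ and $2$ therefore read
$$\begin{aligned}
A_0+v&=a_0u,\\
A_1+nv'&=na_0u'+a_1u,\\
A_2+\tbinom n2v''+\beta v'&=a_0\big(\tbinom n2u''+\beta u'\big)+na_1u'+a_2u.
\end{aligned}$$
Substitute the first equation into the other two and use (8). The second gives $a_1=na_0'$. In the third, $u''$ cancels, and the coefficient of $u'$ gives $n(n-1)a_0'=na_1$. Hence $a_0'=0$.

So $a_0$ is a constant $\alpha$, and $v-\alpha u=-A_0$ has bounded degree. Comparing degrees in $z$ in $A+L(v-\alpha u)=(a-\alpha)Lu$ gives $a=\alpha$. ∎

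For the rest of this section $f\in\mathcal T$ is deterministic, and $D$ applied to a function denotes its real differential. Call a zero $\lambda$ of $Lf$ *$s$-regular* if all other zeros are at distance at least $s$ and
$$\|D(Lf)(\lambda)^{-1}\|\le s^{-1}e^{-|\lambda|^2/2}.$$
This condition depends only on $T_\lambda f$. Write $O^*(t)$ for a quantity bounded by $C(1+|\lambda|)^Ct$.

Fix a polynomial $u$. For every $s$-regular $\lambda$ of large modulus, the map
$$z\mapsto z-D(Lf)(\lambda)^{-1}L(f+u)(z)$$
has differential $O^*(e^{-|\lambda|^2/4})$ on the disc $|z-\lambda|\le e^{-|\lambda|^2/4}$. It moves $\lambda$ by $O^*(e^{-|\lambda|^2/2})$. By the contraction principle, $L(f+u)$ has a unique zero $\lambda_u$ in this disc. This zero is nondegenerate, and
$$\lambda_u-\lambda=O^*(e^{-|\lambda|^2/2}).\tag{9}$$

**Proposition 7.** Let $\Gamma$ be a set of $s$-regular zeros of $Lf$ with density $\gamma>1$. Let $V_u$ be the space of $g\in\mathcal T$ such that $Lg(\lambda_u)=0$ for all $\lambda\in\Gamma$ outside a thin set. Then $V_u=\mathbb C(f+u)$ for all large $d$ and almost every $u\in\mathcal P_d$.

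*Proof.* Let $\mathcal S$ be the ring of sequences on $\Gamma$ that are $O^*(1)$ outside a thin set, modulo those that are $O^*(e^{-|\lambda|^2/2})$ outside a thin set. This ring is nonzero.

If $Q(z,w)$ is a nonzero polynomial, then $|Q(\lambda,\bar\lambda)|$ is bounded below outside a thin set. Indeed, the top homogeneous part of $Q$ vanishes in only finitely many directions. So $Q$ is invertible in $\mathcal S$, and $\mathcal S$ is an algebra over the field $\mathbb K=\mathbb C(z,w)$.

For $g\in\mathcal T$ define $a^g,b^g\in\mathcal S$ by
$$D(Lg)(\lambda)\,D(Lf)(\lambda)^{-1}\xi=a^g_\lambda\,\xi+b^g_\lambda\,\bar\xi\qquad(\xi\in\mathbb C).$$
They are complex-linear in $g$ and vanish in $\mathcal S$ when $g$ is a polynomial. Also $a^f=1$ and $b^f=0$.

Let $g\in V_u$. By (9) and Taylor's formula, outside a thin set,
$$\begin{aligned}
Lu(\lambda)+D(Lf)(\lambda)(\lambda_u-\lambda)&=O^*(e^{-|\lambda|^2/2}),\\
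Lg(\lambda)+D(Lg)(\lambda)(\lambda_u-\lambda)&=O^*(e^{-|\lambda|^2/2}).
\end{aligned}$$
Eliminating $\lambda_u-\lambda$ shows that $g\in V^+$ and
$$Lg=a^g\,Lu+b^g\,(Lu)^*\quad\text{in }\mathcal S.\tag{10}$$

By Proposition 5, $V^+=E\oplus\mathbb C[z]$ with $E$ finite-dimensional and independent of $u$. Consider the $\mathbb K$-span of $1$ and all $Le,a^e,b^e$ with $e\in E$. Choose a $\mathbb K$-basis $m_0=1,m_1,\dots,m_J$ of it. The coordinates of all $Le,a^e,b^e$ lie in a fixed finite-dimensional complex space $\mathcal R\subset\mathbb K$.

Write $g=e+v$ with $e\in E$ and $v\in\mathbb C[z]$. Apply Lemma 6 to each coordinate of (10), noting that $Lv$ occurs only in the coordinate of $m_0$. For large $d$ and almost every $u$, we find that every $g\in V_u$ has $b^g=0$ and $a^g=\alpha$ for some $\alpha\in\mathbb C$.

The function $h=g-\alpha(f+u)$ lies in $V_u$ and has $a^h=b^h=0$. By (10) it belongs to
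$$\mathcal N=\{h\in V^+:Lh=0\text{ in }\mathcal S\}.$$
This space does not depend on $u$. It contains no nonzero polynomial, so it has finite dimension $m$. It remains to show that $\mathcal N\cap V_u=0$ for almost every $u$. We may assume $m\ge1$.

Let $h_1,\dots,h_m$ be a basis of $\mathcal N$. Since $L$ is injective, the real-analytic function $\Delta(z_1,\dots,z_m)=\det(Lh_j(z_i))$ is not identically zero. So its zero set is null.

By the implicit function theorem, the $m$-tuples of distinct nondegenerate zeros of $L(f+u)$ are covered by countably many smooth local branches $u\mapsto(z_1(u),\dots,z_m(u))$. The derivative of $z_i$ in the direction $\dot u$ is $-D(L(f+u))(z_i)^{-1}L\dot u(z_i)$. By (1), each branch is a submersion when $d\ge(n+1)m$.

Hence, for almost every $u$, the function $\Delta$ is nonzero at every such tuple. If $h\in\mathcal N\cap V_u$, then $Lh$ vanishes on such a tuple, and so $h=0$. ∎

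## 5. Proof of Theorem 1(a)

### Deleting a thin set

Every zero is $s$-regular for some $s>0$. For small $s$, the $s$-regular points of $\Gamma$ therefore form an invariant selection of density greater than $1$. It suffices to treat this smaller selection, which we again call $\Gamma$.

Call $(f,\Gamma)$ *bad* if there is $g\in\mathcal T\setminus\mathbb Cf$ with $Lg=0$ on $\Gamma$ outside a thin set.

Resample $\zeta_0,\dots,\zeta_d$ independently to obtain $\tilde f=f+u$. Given $f$ and its marks, $u$ has a density on $\mathcal P_d$. Give each zero $\lambda_u$ the mark $U_\lambda$, and give the other zeros of $L\tilde f$ fresh marks. The matching $\lambda\mapsto\lambda_u$ is injective and does not depend on the marks. Hence the resulting pair $(\tilde f,\tilde\Gamma)$ has the same law as $(f,\Gamma)$.

We claim that $Z=\{\lambda\in\Gamma:\lambda_u\notin\tilde\Gamma\}$ is almost surely thin. By (9) and $f\in\mathcal T$, we have $T_{\lambda_u}\tilde f-T_\lambda f\to0$ locally uniformly as $\lambda\to\infty$. Approximate $\chi(g,t)=\mathbf 1\{t<p(g)\}$ in $L^1(\mathsf P)$ by a bounded, uniformly continuous, phase-invariant function $\psi$. Applying (3) to $|\chi-\psi|$ for both marked processes gives
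$$\limsup_{R\to\infty}R^{-2}\,\#(Z\cap D(0,R))\le2\|\chi-\psi\|_{L^1(\mathsf P)}.$$
The right side is arbitrarily small, which proves the claim.

So, almost surely, if $(\tilde f,\tilde\Gamma)$ is bad then $V_u\ne\mathbb C(f+u)$. By Proposition 7, the conditional probability of the latter event given $(f,\Gamma)$ is zero for all sufficiently large $d$. Dominated convergence as $d\to\infty$ gives $\mathbb P(\text{bad})=0$.

### Sectors

It suffices to treat all translates of one sector $S$ with vertex $0$ and opening $\alpha<\pi/2$, where $\gamma\sin\alpha>1$. Indeed, every admissible sector contains a translate of one of countably many such $S$.

Choose $k$ with $(k-n)\gamma\sin\alpha>k$. We claim that
$$\dim V(\Gamma\cap(S+v))<k\quad\text{for every }v\in\mathbb C.\tag{11}$$
Otherwise $k$ independent elements have a Wronskian $W\not\equiv0$ with $\log|W(z)|\le k|z|^2/2+O(\log(2+|z|))$. By Lemma 3, $W$ vanishes to order at least $k-n$ on $\Gamma\cap(S+v)$.

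Measure arguments from the axis of $S$. Carleman's formula in the variable $z^2$ gives
$$\sum_{\substack{W(a)=0,\ 1<|a|<R\\|\arg a|<\pi/4}}\Big(\frac1{|a|^2}-\frac{|a|^2}{R^4}\Big)\cos(2\arg a)\le\frac k\pi\log R+O(1).$$
All terms are nonnegative. The points of $\Gamma\cap(S+v)$ contribute at least $\big((k-n)\gamma\sin\alpha/\pi-o(1)\big)\log R$. This is a contradiction, so (11) holds.

Any two translates of $S$ contain a common third one. Thus
$$V_\infty=\bigcup_vV(\Gamma\cap(S+v))$$
is a directed union, and by (11) it equals one of its members. Let $\Gamma^*$ be the set of $\lambda\in\Gamma$ such that $Lg(\lambda)\ne0$ for some $g\in V_\infty$. Then $\Gamma^*$ misses some translate of $S$.

The definition of $V_\infty$ commutes with the shifts, so $\Gamma^*$ is stationary. Let $e$ be the unit vector along the axis of $S$, and fix a disc $D_0$. By Poincaré recurrence, almost surely, if $\Gamma^*$ meets $D_0$ then it meets $D_0+je$ for infinitely many $j\ge1$. These discs eventually lie in any given translate of $S$. Hence $\Gamma^*$ is almost surely empty, and $V_\infty=V(\Gamma)=\mathbb Cf$.

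### Reconstruction

Let $\mathcal H\subset\mathcal T$ be the Hilbert space of series $\sum c_kz^k/\sqrt{k!}$ with squared norm $\sum|c_k|^2/(1+k)^2$. Almost surely $f\in\mathcal H$.

Suppose $V(X)=\mathbb Cf$. Project the constant function $1$ orthogonally onto
$$\{g\in\mathcal H:Lg=0\text{ on }X\cap D(0,R)\}.$$
This is a finite linear algebra computation from the observed points. These closed subspaces decrease to $\mathbb Cf$, so the projections converge to a positive multiple of $f^\circ$. The multiple is fixed by $N^{-1}\sum_{k<N}|\zeta_k|^2\to1$. Thus $f^\circ$ is a measurable function of $X$. ∎

## 6. Proof of Theorem 1(b)

### Tools

For a finite set $X$, let $\mu_X$ be the centred Gaussian law of $f$ conditioned on $Lf|_X=0$. Put $J_x(g)=|\det D(LT_xg)(0)|$. By (1), the values of $Lf$ at distinct points have a joint density. The weighted Kac–Rice formula [AW, Theorem 6.4] therefore gives a $\sigma$-finite measure $\nu$ on finite sets such that
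$$\mathbb E\sum_{X\subset\Lambda\text{ finite}}\Psi(X,f)=\iint\Psi(X,g)\prod_{x\in X}J_x(g)\,\mu_X(dg)\,\nu(dX).\tag{12}$$
This is an identity of measures, so it holds for all Borel $\Psi\ge0$. On singletons, $\nu$ is a multiple of area.

Let $A_x(g)=C_0(1+\|T_xg\|_{L^2(D(0,2))})$. Choose $C_0\ge1$ so that $A_x(g)$ bounds the first two differentials of $LT_xg$ on the unit disc. Put $r_x=J_x/A_x^2\le1$.

By Taylor's formula, a zero $x$ of $Lf$ has no other zero within distance $r_x(f)$. The discs $D(x,r_x(f)/2)$, $x\in\Lambda$, are thus disjoint. Comparing areas gives, for bounded $\Omega'$,
$$\sum_{X\subset\Lambda\cap\Omega'}\ \prod_{x\in X}r_x(f)^2\le\exp\sum_{x\in\Lambda\cap\Omega'}r_x(f)^2\le\exp\big(\tfrac4\pi|\Omega'+D(0,1)|\big).\tag{13}$$

Write $\|g\|_\Omega^2=\pi^{-1}\int_\Omega|g|^2e^{-|z|^2}dA$. Suppose that $|\Omega|=\pi N$ and $\#X\le(1+\gamma)N/2$. The covariance of $\mu_X$ is the reproducing kernel of a subspace of codimension $\#X$ in the Fock space. Its eigenvalues $\kappa_i$ with respect to $\|\cdot\|_\Omega$ therefore lie in $[0,1]$, and $\sum\kappa_i\ge N-\#X\ge(1-\gamma)N/2$. For every function $y$ and every $t>0$,
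$$\int e^{-t\|h-y\|_\Omega^2}\mu_X(dh)\le\prod_i(1+t\kappa_i)^{-1}\le(1+t)^{-(1-\gamma)N/2}.$$
Taking $t=\eta^{-2}$ gives
$$\mu_X\{h:\|h-y\|_\Omega\le13\eta\sqrt N\}\le e^{169N}\eta^{(1-\gamma)N}.\tag{14}$$

### A short list of candidates

Suppose that $\gamma<1$ and that $\Gamma$ determines $f^\circ$. Fix a square $Q$ of area $\pi b$, where $1/b\le(1-\gamma)/2$. Let $1/\eta$ be a large integer.

By martingale convergence, there are $R_0$ and a function $\hat f$ of $\Gamma\cap(Q+D(0,R_0))$ with $\mathbb E\|f^\circ-\hat f\|_Q^2\le\eta^2b$. Rounding the phase of $f(0)$ gives
$$\mathbb E\min_{\omega^{1/\eta}=1}\|f-\omega\hat f\|_Q^2\le(1+\pi)^2\eta^2b\le18\eta^2b.$$
By shift invariance, every translate of $Q$ has such a predictor.

Let $\Omega$ be a large square of area $\pi N$, tiled by $N/b$ translates of $Q$. Put $\Omega'=\Omega+D(0,R_0)$ and $X=\Gamma\cap\Omega'$. Choosing a root of unity on each tile produces a list $\mathcal L(X)$ of at most $\eta^{-N/b}$ functions on $\Omega$. By Markov's inequality and (3), the event
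$$\#X\le(1+\gamma)N/2,\qquad\min_{y\in\mathcal L(X)}\|f-y\|_\Omega\le9\eta\sqrt N\tag{15}$$
has probability at least $1/2$ for large $N$. We also take $N$ so large that $|\Omega'+D(0,1)|\le2\pi N$. The constants below do not depend on $\eta$ or $N$.

### Resampling

Given $(f,X)$, sample $h$ from $\mu_X$, and put
$$f_+=(f+h)/\sqrt2,\qquad f_-=(f-h)/\sqrt2.$$
We claim that, with probability at least $3/4$,
$$\prod_{x\in X}J_x(f)\le e^{C_1N}\prod_{x\in X}J_x(f_+)\,r_x(f_+)^2.\tag{16}$$

The logarithm of the ratio of the factors at $x$ is at most
$$3\log^+\frac{J_x(f)}{J_x(f_+)}+2\log^+\frac1{J_x(f)}+4\log A_x(f_+).\tag{17}$$
Given $(f,X)$, we have $J_x(f_+)=|\Pi(\xi)|$ in law, where $\xi$ is standard Gaussian in $\mathbb R^4$ and $\Pi$ is a polynomial of degree at most $2$. Moreover $J_x(f)/2=|\Pi(0)|\le C\|\Pi(\xi)\|_{L^2}$. The Carbery–Wright inequality [CW] states that $\mathbb P(|\Pi(\xi)|\le t\|\Pi(\xi)\|_{L^2})\le C\sqrt t$. So the first term of (17) has bounded conditional expectation.

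Gaussian conditioning decreases variances. Hence the last term has conditional expectation at most $4\log A_x(f)+C$. Finally, (12) for singletons gives
$$\mathbb E\sum_{x\in\Lambda\cap\Omega'}\Big(1+\log^+\frac1{J_x(f)}+\log A_x(f)\Big)\le CN.$$
Markov's inequality now proves (16).

So (15) and (16) hold together with probability at least $1/4$. By (12), the law of $(X,f,h)$ is dominated by
$$\mathbf 1_{X\subset\Omega'}\prod_{x\in X}J_x(f)\ \nu(dX)\,\mu_X(df)\,\mu_X(dh).$$
On our event, bound the product using (16). Then change variables to $(f_+,f_-)$, which preserves $\mu_X\otimes\mu_X$.

For fixed $X$ and $f_+$, condition (15) confines $f_-=\sqrt2f-f_+$ to at most $\eta^{-N/b}$ balls of radius $13\eta\sqrt N$. Integrate over $f_-$ using (14), and then over $(X,f_+)$ using (12) and (13). This gives
$$\frac14\le e^{C_1N}\cdot\eta^{-N/b}\,e^{169N}\eta^{(1-\gamma)N}\cdot e^{8N}\le\big(C_2\,\eta^{(1-\gamma)/2}\big)^N.$$
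For small $\eta$ and large $N$ this is false. ∎

## 7. Proof of Corollary 2

**Part 1.** Apply Theorem 1(a) with $P(t)=t^n$ and $\Gamma=\Lambda$. The complement of a bounded set contains a quadrant, and $f^\circ$ determines all the zero sets.

**Part 2.** At a zero of $f_1=f'-\bar zf$, the Hessian determinant of $|f|^2e^{-|z|^2}$ is a negative multiple of the Jacobian of $f_1$ [BMPN]. The remaining critical points are the zeros of $f$, which are minima. So the saddle points and the local maxima are invariant selections from $\mathcal Z_{f_1}$. Their densities are $(\rho_1+1)/2=4/3$ and $(\rho_1-1)/2=1/3$. Apply the two parts of Theorem 1.

**Part 3.** The argument is similar to the $G_\delta$ argument in [B2]. For a nonzero Schwartz window $\varphi$, let $\Lambda_\varphi$ be the zero set of the spectrogram of the white noise whose Bargmann transform is $f$. Its zeros are almost surely nondegenerate [HKR]. If $\varphi_j\to\varphi$ in the Schwartz space, the short-time Fourier transforms converge locally in $C^1$. Hence $\Lambda_{\varphi_j}\to\Lambda_\varphi$ vaguely, almost surely.

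Fix an open quadrant $S$ and a bounded Borel function $\Phi$. Put
$$e(\varphi)=\inf_\psi\mathbb E\,|\Phi(f^\circ)-\psi(\Lambda_\varphi\cap S)|^2,$$
where $\psi$ ranges over the bounded continuous functions of configurations in $S$. Then $e(\varphi)=0$ exactly when $\Lambda_\varphi\cap S$ determines $\Phi(f^\circ)$.

As an infimum of continuous functions, $e$ is upper semicontinuous, so $\{e=0\}$ is a $G_\delta$ set. By Theorem 1(a), it contains every finite combination of Hermite functions that is not a multiple of the Gaussian. These windows are dense in the Schwartz space.

Now intersect over a countable family of $\Phi$ generating the Borel $\sigma$-field, and over all axis-parallel quadrants with integer vertex. Every half-plane contains such a quadrant. ∎
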